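\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fks}{\mathfrak s}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

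\begin{document}
\title[The center of Hecke algebras of types over a ring]{The center of Hecke algebras of types over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic groups, types, integral Hecke algebras, Satake isomorphism}
\subjclass[2020]{22E50, 20C08}

\begin{abstract}
We prove a Satake isomorphism for the center of the Hecke algebra of a type, with coefficients in a commutative ring. If the residue characteristic $p$ is invertible, it holds for every cover of a cuspidal pair. For a class of types that we call nested, it holds over rings of algebraic integers, for every stable lattice, and after every base change, including to characteristic $p$. We show that every Bernstein block of every connected reductive $p$-adic group has a nested type. The integral Hecke algebras of these types are noetherian and finite over their centers.
\end{abstract}
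\maketitle

\section*{Introduction}
Throughout, $G$ is the group of rational points of a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$.

Let $M$ be a Levi subgroup of $G$ and let $(J,\rho)$ be a $G$-cover of a supercuspidal type $(J_M,\rho_M)$ in $M$. Extending work of Dat \cite{Dat}, Boumasmoud and Ganapathy \cite[Theorem 4.7]{BG} proved the Satake isomorphism
\[
\CZ(\CH(G,\rho))\simeq \CZ(\CH(M,\rho_M))^{W(\rho_M)}\simeq\BC[{}^\dagger J_M/J_M]^{W(\rho_M)} .
\]
Here ${}^\dagger J_M/J_M$ is a lattice and $W(\rho_M)$ is a finite group. They assume that $J_M$ is the maximal compact subgroup of a group $\widetilde J_M$ from which the supercuspidal representation is induced, and that $\widetilde J_M$ contains the intertwining of $\rho_M$. Their proof passes through Bernstein's description of the center of a complex block \cite{BD}.

Since $\rho$ has finite image, it preserves a lattice over a ring of algebraic integers, and such a lattice defines an integral form of $\CH(G,\rho)$. Our aim is to find the center of this form and of all its specializations. The center of the category of representations cannot give the answer: in characteristic $p$ it only sees the center of $G$ \cite{AS}.

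In Section \ref{sec:pairs} we introduce the ring that replaces the Weyl invariants. It is the center of
\[
\CA=\CH(N_G(M),\rho_M).
\]
This center consists of functions on $M$. We give it a product $\star$ that differs from convolution by explicit non-negative powers of $p$. If $p$ is an invertible square, a rescaling turns $\star$ into convolution.

In Section \ref{sec:invertible} the coefficient ring is any commutative ring in which $p$ is invertible. We show that the constant term gives a canonical isomorphism between $\CZ(\CH(G,\rho))$ and $(\CZ(\CA),\star)$ for every cover such that $\ind_{J_M}^M\rho_M$ is cuspidal (Theorem \ref{thm:invertible}). There is no hypothesis on irreducibility or on intertwining. This contains the theorem of \cite{BG} (Corollary \ref{cor:BG}). The proof adapts Bernstein's use of the geometric lemma.

Our main result concerns the prime $p$, where that method is not available. In Section \ref{sec:nested} we define \emph{nested} pairs by two conditions, one on the intertwining set and one on the conjugates of $J$ (Definition \ref{def:nested}). In Section \ref{sec:center} we prove that, for a nested pair without $p$-torsion over a ring $R$ and for \emph{every} commutative $R$-algebra $S$, there is a canonical isomorphism
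\[
\bigl(\CZ(\CA\otimes_RS),\star\bigr)\xrightarrow{\ \sim\ }\CZ\bigl(\CH(G,\rho)\otimes_RS\bigr)
\]
(Theorem \ref{thm:main}). If $R$ and $S$ are noetherian, we deduce that $\CH(G,\rho)\otimes_RS$ is finite over its center, which is a finitely generated $S$-algebra (Corollary \ref{cor:finite}). The proof rests on an inequality between indices of compact groups (Lemma \ref{lem:volume}). It shows that the constant term is given by a triangular matrix in which each row is divisible by its diagonal entry.

In Section \ref{sec:families} we show that every Bernstein block has a nested type, with no condition on $G$ or $p$ (Theorem \ref{thm:exist}). The types are those of J.-K.~Yu and J.~Yu \cite{YY}. The first condition is deduced from Nie's computation of intertwining \cite{Nie2}, and we prove the second. So the integral Satake isomorphism holds for a type in every block and for every stable lattice in that type (Corollary \ref{cor:all}).

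Let us compare this with earlier work. Types and covers for all complex blocks were constructed in \cite{Nie1,YY}. Hecke algebras of types were identified with twisted affine Hecke algebras by Adler--Fintzen--Mishra--Ohara \cite{AFMO1,AFMO2} in the tame and depth zero cases, and by Nie \cite{Nie2} for all complex blocks. These presentations determine the center, but they are over fields in which $p$ is invertible. Integral covers for $\mathrm{GL}_n$ at primes other than $p$ appear in Helm's work \cite{Helm}. When $p$ is not invertible, the descriptions of the center that we know concern subgroups containing a pro-$p$ Iwahori subgroup; see Vign\'eras \cite{Vig2}, and also \cite{HV,Bou}. Our maps $E_P$ and their product formula are modelled on the alcove walk bases of \cite{Gor,Sch,Vig3}. Those bases are built from braid and quadratic relations. We use no presentation, and work with a universal induced module as in \cite{HKP}.

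One question is left open. We do not know whether the main theorem holds for covers that are not nested. For them we obtain one of the two inclusions over the integers (Remark \ref{rem:upper}).

\section{Decomposed pairs and constant terms}\label{sec:pairs}

\subsection{Notation}
Let $q$ be the order of the residue field and let $\varpi$ be a uniformizer. We write ${}^gH=gHg^{-1}$ and $H^g=g^{-1}Hg$. Fix a Levi subgroup $M$, and let $\CP(M)$ be the set of parabolic subgroups with Levi component $M$. For $P\in\CP(M)$ write $P=MU_P$, and let $\bar P=M\bar U_P$ be its opposite. The group $W=N_G(M)/M$ acts freely on $\CP(M)$. Let ${}^0M$ be the common kernel of the unramified characters of $M$. Let $\mathbf A$ be the maximal split central torus of $M$, and put
\[
\Lambda=\{\lambda(\varpi):\lambda\in X_*(\mathbf A)\}.
\]
This lattice embeds with finite index in $M/{}^0M$, and $W$ acts faithfully on it.

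Let $\Phi$ be the set of reduced roots of $\mathbf A$ in $G$, and let $\Phi_P$ be the set of those in $U_P$. For $\alpha\in\Phi$, let $U_\alpha$ be the unipotent group attached to the positive multiples of $\alpha$. Conjugation by $m\in M$ multiplies volumes in $U_\alpha$ by a power $\delta_\alpha(m)$ of $q$, and $\delta_{-\alpha}(m)=\delta_\alpha(m)^{-1}$. Put $\delta_P=\prod_{\alpha\in\Phi_P}\delta_\alpha$ and
\begin{equation}\label{eq:d}
d_P(m)=\prod_{\alpha\in\Phi_P}\max(1,\delta_\alpha(m)),\qquad
c(m,m')=\frac{d_P(m)d_P(m')}{d_P(mm')} .
\end{equation}
Each quotient $d_Q/d_P$ is a character of $M/{}^0M$, and $d_P/d_{\bar P}=\delta_P$. Hence $c(m,m')$ does not depend on $P$. It is a non-negative power of $p$. For $n\in N_G(M)$ we have $d_{P^n}(m)=d_P({}^nm)$.

If $LU'$ and $L\bar U'$ are opposite parabolic subgroups with $L\supset M$, then
\begin{equation}\label{eq:cell}
N_G(M)\cap U'L\bar U'\subset L .
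\end{equation}
Indeed, let $n=ul\bar u$ normalize $M$, and compare the factorizations of the two sides of $an=n(n^{-1}an)$ for $a\in\mathbf A(F)$. We find that $u$ and $\bar u$ centralize $\mathbf A(F)$, so they are trivial.

A compact open subgroup $J$ is \emph{decomposed} if $J=(J\cap\bar U_P)(J\cap M)(J\cap U_P)$ for all $P\in\CP(M)$. We write $J_M=J\cap M$. By uniqueness of factorization in the big cells, decomposed groups are stable under finite intersection, and
\[
J\cap U_P=(J\cap U_P\cap\bar U_Q)(J\cap U_P\cap U_Q).
\]
Applying the same uniqueness along a minimal gallery from $P$ to $\bar P$, we get $J\cap U_P=\prod_{\alpha\in\Phi_P}(J\cap U_\alpha)$, in an order independent of $J$. The conjugates of $J$ under $N_G(M)$ are decomposed. Finally, if $J$ and $J'$ are decomposed, then $JJ'=(J\cap P)(J\cap\bar U_P)(J'\cap\bar U_P)(J'\cap P)$, and so
\begin{equation}\label{eq:JJ}
JJ'\cap P=(J\cap P)(J'\cap P).
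\end{equation}

\subsection{Hecke algebras}\label{ss:hecke}
Let $R$ be a commutative ring. For a commutative $R$-algebra $S$, the subscript $S$ denotes $\otimes_RS$.

\begin{definition}
A \emph{decomposed pair} over $R$ consists of a decomposed group $J$ and a representation $\rho$ of $J$ on a finitely generated $R$-module $V$, whose kernel is open and contains $J\cap U_P$ for all $P\in\CP(M)$. We put $\rho_M=\rho|_{J_M}$.
\end{definition}

Fix such a pair. Let $\CH=\CH(G,\rho)$ be the algebra of compactly supported functions $f:G\to\End_R(V)$ with $f(jgj')=\rho(j)f(g)\rho(j')$, under the product
\[
(ff')(g)=\sum_{h\in G/J}f(h)f'(h^{-1}g).
\]
The same formula identifies $\CH$ with $\End_G(\ind_J^G\rho)$. An element of $G$ \emph{intertwines} $\rho$ if it lies in the support of some $f\in\CH$. We define in the same way
\[
\CH_M=\CH(M,\rho_M)\ \subset\ \CA=\CH(N_G(M),\rho_M).
\]
The algebra $\CA$ is graded by the group $N_G(M)/{}^0M$. For $a$ in the center of $M$, let $[a]\in\CH_M$ be supported on $aJ_M$ with value $1$ at $a$. It is invertible, and
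\begin{equation}\label{eq:conj}
\psi[a]=[{}^na]\psi\qquad\text{if $\psi\in\CA$ is supported on $nM$.}
\end{equation}

For $\phi,\phi'\in\CH_M$ supported on $m\,{}^0M$ and $m'\,{}^0M$, put
\[
\phi\star\phi'=c(m,m')\,\phi\phi' ,
\]
and extend bilinearly. This is an associative product on $\CH_M$. If $d_P\phi$ denotes the pointwise product, then $d_P(\phi\star\phi')=(d_P\phi)(d_P\phi')$.

\begin{lemma}\label{lem:ZA}
The center $\CZ(\CA_S)$ is contained in $\CH_{M,S}$. It is stable under pointwise multiplication by $W$-invariant functions $M/{}^0M\to S$.
\end{lemma}
\begin{proof}
The finite set of degrees of a central element is stable under conjugation by $\Lambda$. For $n\notin M$, the orbit of $n\,{}^0M$ under this conjugation is infinite. This proves the first claim. An element $\zeta=\sum_m\zeta_m$ of $\CH_{M,S}$ is central in $\CA_S$ if and only if
\begin{equation}\label{eq:central}
\zeta_{{}^nm}\,\psi=\psi\,\zeta_m
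\end{equation}
for all degrees $m,n$ and all $\psi$ of degree $n$. The second claim follows.
\end{proof}

Let $n\in N_G(M)$. Since $J\cap{}^nJ$ is decomposed, an endomorphism $x$ of $V$ satisfies $\rho(j)x=x\rho(n^{-1}jn)$ on $J\cap{}^nJ$ if and only if it does so on $J_M\cap{}^nJ_M$. So each $\phi\in\CA$ supported on $J_MnJ_M$ extends from that set to a unique $T(\phi)\in\CH$ supported on $JnJ$, and every element of $\CH$ supported on $JnJ$ arises in this way. We extend $T$ to a linear map $\CA\to\CH$.

\subsection{Constant terms}
Let $\CM_P$ be the space of functions $\mu:G\to\End_R(V)$, compactly supported modulo $U_P$ on the left, such that
\[
\mu(umgj)=\rho(m)\mu(g)\rho(j)\qquad(u\in U_P,\ m\in J_M,\ j\in J).
\]
It is a right $\CH$-module under convolution. Let $v_P\in\CM_P$ be supported on $U_PJ$ with $v_P(1)=1$. For $f\in\CH$ we have
\begin{equation}\label{eq:ct}
(v_Pf)(g)=\sum_{u\in(J\cap U_P)\backslash U_P}f(ug).
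\end{equation}
An element $\phi\in\CA$ supported on $nM$ defines an $\CH$-linear map $\CM_{P^n}\to\CM_P$ by
\[
(\phi\mu)(g)=\sum_{h\in nM/J_M}\phi(h)\mu(h^{-1}g).
\]
These maps are compatible with the product of $\CA$.

Call $m\in M$ \emph{$P$-contracting} if ${}^mJ\cap U_P\subset J$ and $J\cap\bar U_P\subset{}^mJ$. In that case $d_P(m)=1$ and $JmJ=(J\cap P)mJ$. Any compact subset of $M$ can be moved into the set of $P$-contracting elements by a $P$-contracting element of $\Lambda$.

\begin{lemma}\label{lem:contract}
Let $\phi\in\CH_M$ be supported on $P$-contracting elements. Then $(v_QT(\phi))|_M=d_Q\phi$ for all $Q\in\CP(M)$, and $v_PT(\phi)=\phi v_P$.
\end{lemma}
\begin{proof}
Suppose $um\in Jm'J$ with $u\in U_Q$ and $m,m'\in M$. By \eqref{eq:JJ}, $um$ lies in $(J\cap Q)m'(J\cap Q)$. Hence $m\in J_Mm'J_M$ and $u\in(J\cap U_Q)({}^mJ\cap U_Q)$. By \eqref{eq:ct},
\[
(v_QT(\phi))(m)=[{}^mJ\cap U_Q:{}^mJ\cap J\cap U_Q]\,\phi(m).
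\]
For $P$-contracting $m$ this index is $d_Q(m)$. Finally, $v_PT(\phi)$ and $\phi v_P$ are both supported on $PJ$, and they agree on $M$.
\end{proof}

\section{A Satake isomorphism when $p$ is invertible}\label{sec:invertible}

\subsection{Covers}
As in \cite[Definition 8.1]{BK}, a decomposed pair is a \emph{cover} if for every $P\in\CP(M)$ there is a $P$-contracting element $a$ of the center of $M$ such that:
\begin{itemize}
\item the groups $U_k=a^{-k}(J\cap U_P)a^k$, $k\ge0$, exhaust $U_P$, and the groups $\bar U_k=a^{-k}(J\cap\bar U_P)a^k$ shrink to $1$;
\item $T([a])$ is invertible in $\CH$.
\end{itemize}
Put $\Sigma=\ind_{J_M}^M\rho_M$ and $I_P=\ind_{J_MU_P}^G\rho_M$. Then $I_P$ is the unnormalized parabolic induction of $\Sigma$, and $\CM_P=\Hom_G(\ind_J^G\rho,I_P)$. The next lemma is known for complex coefficients (see \cite{Dat,Blo}). We check it over $R$.

\begin{lemma}\label{lem:cover}
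If $(J,\rho)$ is a cover, then $v_P:\ind_J^G\rho\to I_P$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $f\in\ind_J^G\rho$ have support $X$. By induction on $k$,
\[
(T([a])^kf)(a^kg)=\sum_{u\in U_0\backslash U_k}f(ug).
\]
Once $U_k\supset U_P\cap XX^{-1}$, this sum is either $0$ or $(v_Pf)(g)$ for each $g$. So $v_Pf=0$ implies $T([a])^kf=0$, and then $f=0$.

By Lemma \ref{lem:contract} we have $v_PT([a])=[a]v_P$. Hence the image of $v_P$ is stable under $[a]^{-1}$, as well as under $G$. It therefore contains, for every $k$, the elements of $I_P$ that are supported on $U_PJ_M\bar U_k$ and constant on $\bar U_k$. Their translates span the functions supported on $U_PJ_M\bar U_0$, and hence all of $I_P$.
\end{proof}

\subsection{The center of the Hecke algebra of a cover}
In the rest of this section $p\in R^\times$. We say that $\Sigma$ is \emph{cuspidal} if its Jacquet modules for the proper parabolic subgroups of $M$ vanish. If $R$ contains a square root of $q$, we have normalized induction $i_P$ and normalized restriction $r_P$. For cuspidal $\Sigma$, the geometric lemma gives a filtration of $r_Pi_P\Sigma$, functorial in $\Sigma$, with quotients ${}^w\Sigma$ for $w\in W$. The top quotient is the adjunction map $r_Pi_P\Sigma\to\Sigma$. See \cite[2.12]{BZ} and \cite[II.2]{Vig1}; the proof only needs Haar measures with values in $\BZ[1/p]$.

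\begin{proposition}\label{prop:induced}
Suppose that $\sqrt q\in R$ and that $\Sigma$ is cuspidal. Then $i_P$ maps $\CZ(\CA)\subset\End_M(\Sigma)$ isomorphically onto the center of $\End_G(i_P\Sigma)$.
\end{proposition}
\begin{proof}
Put $X=r_Pi_P\Sigma$ and $X^0=\bigoplus_{w\in W}{}^w\Sigma$. By functoriality $\CH_M$ acts on both. Frobenius reciprocity gives isomorphisms of $\CH_M$-bimodules
\[
\End_G(i_P\Sigma)=\Hom_M(X,\Sigma),\qquad \CA=\Hom_M(X^0,\Sigma).
\]
Under the first, $i_P(\CH_M)$ is the set of maps that factor through the top quotient of $X$.

Choose $a\in\Lambda$ whose conjugates $a_w={}^wa$ are distinct. Let $t\in\CZ(\CH_M)$ be the action of $a$ on $\Sigma$, and put $\Delta=\prod_{w\ne w'}(a_w-a_{w'})\in R[\Lambda]$. A nonzero function of compact support is not invariant under a nontrivial element of $\Lambda$, so $\Delta$ acts injectively on $\Sigma$. On the quotient ${}^w\Sigma$ of the filtration, $t$ acts as the element $a_w$ of $M$. After inverting $\Delta$, the eigenspaces of $t$ therefore split the filtration. We obtain an isomorphism $X[\Delta^{-1}]\simeq X^0[\Delta^{-1}]$ that commutes with $M$ and $\CH_M$. As $X$ and $X^0$ are finitely generated representations, this gives maps of bimodules
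\[
\End_G(i_P\Sigma)\ \subset\ \End_G(i_P\Sigma)[\Delta^{-1}]\ \simeq\ \CA[\Delta^{-1}]\ \supset\ \CA ,
\]
where $\Delta$ acts through the target $\Sigma$. Hence, for $\phi\in\CH_M$, the element $i_P(\phi)$ is central if and only if $\phi$ is central in $\CA$.

Now let $h:X\to\Sigma$ correspond to a central element. It commutes with $t$, so its component $h_w:{}^w\Sigma\to\Sigma[\Delta^{-1}]$ is killed by $a-a_w$. Thus $h_w=0$ for $w\neq1$. So $h$ factors through the top quotient, and $h\in i_P(\CH_M)$.
\end{proof}

\begin{theorem}\label{thm:invertible}
Let $p\in R^\times$, and let $(J,\rho)$ be a cover over $R$ such that $\ind_{J_M}^M\rho_M$ is cuspidal. There is a unique isomorphism of algebras $E:(\CZ(\CA),\star)\to\CZ(\CH)$ such that
\[
v_PE(\zeta)=(d_P\zeta)\,v_P\qquad\text{for all }P\in\CP(M).
\]
\end{theorem}
\begin{proof}
Fix $P$. By Lemma \ref{lem:cover}, the rule $v_PE_P(\phi)=(d_P\phi)v_P$ defines an injective homomorphism $E_P:(\CH_M,\star)\to\CH$. We first show that $E_P(\CZ(\CA))=\CZ(\CH)$. This may be checked after the free extension $R\to R[X]/(X^2-q)$, so we assume $\sqrt q\in R$. Multiplication by $\delta_P^{-1/2}$ identifies $\Sigma\otimes\delta_P^{-1/2}$ with $\Sigma$, and hence $I_P$ with $i_P\Sigma$. It carries $E_P(\phi)$ to $i_P(\delta_P^{-1/2}d_P\phi)$. The function $\delta_P^{-1/2}d_P=(d_Pd_{\bar P})^{1/2}$ is $W$-invariant and has invertible values. The equality now follows from Proposition \ref{prop:induced} and Lemma \ref{lem:ZA}.

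It remains to prove independence of $P$. Let $z\in\CZ(\CH)$, and write $v_Pz=\phi_Pv_P$ and $v_Qz=\phi_Qv_Q$ with $\phi_P,\phi_Q\in\CH_M$. Choose a $P$-contracting $a\in\Lambda$ such that $[a]\phi_P$ is supported on $P$-contracting elements. Lemmas \ref{lem:contract} and \ref{lem:cover} give $zT([a])=T([a]\phi_P)$. Applying $v_Q$ and restricting to $M$, we get
\[
d_Q(a)\,[a]\phi_Q=d_Q\,([a]\phi_P).
\]
On $P$-contracting elements, $d_Q$ agrees with the character $d_Q/d_P$. Hence $\phi_Q=(d_Q/d_P)\phi_P$, as required.
\end{proof}

In the next statement we use the notation of \cite[Sections 3 and 4]{BG}. Thus ${}^\flat M$ is an open subgroup of finite index in ${}^0M$ that contains the commutator subgroup of $M$ and is normalized by $N_G(M)$. The case ${}^\flat M={}^0M$ of the second assertion is \cite[Theorem 4.7]{BG}.

\begin{corollary}\label{cor:BG}
Let $R=\BC$. Let $\widetilde J_M\subset M$ be an open subgroup that contains the center and is compact modulo it, and suppose that $\ind_{\widetilde J_M}^M\widetilde\rho_M$ is irreducible. Let $\rho_M$ be an irreducible constituent of $\widetilde\rho_M$ on $J_M=\widetilde J_M\cap{}^\flat M$, and let $(J,\rho)$ be a cover of $(J_M,\rho_M)$. Then $\CZ(\CH)\simeq\CZ(\CA)$. If the intertwining of $\rho_M$ in $M$ lies in $\widetilde J_M$, this algebra is isomorphic to $\BC[{}^\dagger J_M/J_M]^{W(\rho_M)}$.
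\end{corollary}
\begin{proof}
All irreducible subquotients of $\Sigma$ are supercuspidal by \cite[Corollary 3.3]{BG}, so Theorem \ref{thm:invertible} applies. Multiplication by $(d_Pd_{\bar P})^{1/2}$ turns $\star$ into convolution. Under the additional hypothesis, \cite[Proposition 4.5]{BG} says that $\Hom_M({}^w\Sigma,\Sigma)$ contains an isomorphism for $w\in W(\rho_M)$ and is zero otherwise. Hence $\CZ(\CA)=\CZ(\CH_M)^{W(\rho_M)}$. Finally, $\CZ(\CH_M)\simeq\BC[{}^\dagger J_M/J_M]$ by \cite[Theorem 3.14]{BG}.
\end{proof}

\section{Some results on nested pairs}\label{sec:nested}

\subsection{Nested pairs}
We no longer assume that $p$ is invertible.

\begin{definition}\label{def:nested}
A decomposed pair $(J,\rho)$ is \emph{nested} if there is a subgroup $N\subset N_G(M)$, containing $\Lambda J_M$ and normalizing $J_M$, such that:
\begin{enumerate}
\item[(i)] every element of $G$ that intertwines $\rho$ lies in $JNJ$;
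\item[(ii)] $N$ is the union, over $Q\in\CP(M)$, of the sets
\[
C_Q=\{n\in N:\ J\cap U_Q\subset{}^nJ,\quad {}^nJ\cap\bar U_Q\subset J\}.
\]
\end{enumerate}
\end{definition}

Condition (i) corresponds to \cite[Axiom 3.4.3]{AFMO1}. \emph{In this section and the next, $(J,\rho)$ is a nested pair and $V$ has no $p$-torsion.} Then $\CH$, $\CA$ and $\CM_P$ have no $p$-torsion.

If $n\in C_Q$, then $J\,{}^nJ\subset\bar U_QJ_MU_Q$. By \eqref{eq:cell}, we get $JnJ\cap N_G(M)=J_Mn$. Together with (i) and \S\ref{ss:hecke}, this shows that all elements of $\CA$ are supported on $N$, and that $T:\CA\to\CH$ is an isomorphism of $R$-modules. From now on we use the finer grading
\[
\CA=\bigoplus_{n\in N/J_M}\CA_n ,
\]
where $\CA_n$ consists of the functions supported on $nJ_M$. The criterion \eqref{eq:central} also holds for this grading.

For $g\in G$ put $\nu(g)=|JgJ/J|=[{}^gJ:J\cap{}^gJ]$. For $n\in N$ put
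\[
\delta_\alpha(n)=\vol({}^nJ\cap U_\alpha)/\vol(J\cap U_\alpha),
\]
and define $d_P(n)$ by \eqref{eq:d}. On $N\cap M$ these agree with the earlier definitions, and $\delta_\alpha(mn)=\delta_\alpha(m)\delta_\alpha(n)$ for $m\in N\cap M$. By (ii), one of ${}^nJ\cap U_\alpha$ and $J\cap U_\alpha$ contains the other. It follows that
\[
d_P(n)=[{}^nJ\cap U_P:{}^nJ\cap J\cap U_P],\qquad \nu(n)=d_P(n)d_{\bar P}(n),
\]
and that $n\in C_Q$ if and only if $\delta_\alpha(n)\ge1\ge\delta_{-\alpha}(n)$ for all $\alpha\in\Phi_Q$. For $\phi\in\CA_n$ and $\phi'\in\CA_{n'}$ put
\[
c_P(n,n')=\frac{d_P(n)\,d_{P^n}(n')}{d_P(nn')},\qquad \phi\star_P\phi'=c_P(n,n')\,\phi\phi' .
\]
On $\CH_M$ this is the product $\star$. We call two elements of $N$ \emph{aligned} if they lie in a common $C_Q$.

\begin{lemma}\label{lem:aligned}
Let $n,n'\in N$ and $m\in N\cap M$.
\begin{enumerate}
\item $c_P(n,n')$ is a non-negative power of $p$. Also $c_P(n,m)=c_P({}^nm,n)$ and $\nu({}^nm)=\nu(m)$.
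\item If $m$ and $n$ are aligned, then $c_P(m,n)=1$ and $\nu(mn)=\nu(m)\nu(n)$.
\item There is $a\in\Lambda$ such that $m$ and $an$ are aligned.
\item If $n\notin M$ and $X\subset N$ is compact, there is $a\in\Lambda$, aligned with $n$, such that $an\notin Xa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A,B,C$ be the intersections of $J$, ${}^nJ$, ${}^{nn'}J$ with $U_P$. They are pro-$p$ groups, and $[C:C\cap A]\le[C:C\cap B][B:B\cap A]$. This is the first claim. The others follow from $d_{P^n}(m)=d_P({}^nm)$.

(2) For each $\alpha$, the numbers $\delta_\alpha(m)$ and $\delta_\alpha(n)$ are both at least $1$ or both at most $1$.

For (3) and (4), choose for each $Q$ an element $a_Q\in\Lambda$ with $\delta_\alpha(a_Q)>1$ for all $\alpha\in\Phi_Q$. If $m\in C_Q$, then $a_Q^kn\in C_Q$ for large $k$, which gives (3). If $n\in C_Q$ and $n\notin M$, then ${}^nQ\ne Q$, so ${}^na_Q\ne a_Q$. Hence $a_Q^kna_Q^{-k}=(a_Q\,{}^na_Q^{-1})^kn$ lies outside $X$ for large $k$. This gives (4).
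\end{proof}

\subsection{An inequality of indices}

\begin{lemma}\label{lem:volume}
Let $n\in N$, $P\in\CP(M)$ and $u\in U_P$.
\begin{enumerate}
\item The index $[{}^{un}J\cap U_P:{}^{un}J\cap J\cap U_P]$ is divisible by $d_P(n)$.
\item If $un\in Jn'J$ with $n'\in N$, then $\nu(n')>\nu(n)$ or $n'\in J_Mn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J'={}^nJ$ and choose $Q$ with $n\in C_Q$. Write $u=\bar vv$ with $\bar v\in U_P\cap\bar U_Q$ and $v\in U_P\cap U_Q$. Let $H$ be either $U_P$ or $G$, and put
\[
K=\bar v^{-1}(J\cap H)\bar v,\qquad K'=v(J'\cap H)v^{-1}.
\]
Conjugating by $\bar v$, we see that $[K':K\cap K']=[{}^{un}J\cap H:{}^{un}J\cap J\cap H]$.

On the open subset $(H\cap\bar Q)(H\cap U_Q)$, the Haar measure of $H$ is the product of a left Haar measure of $H\cap\bar Q$ and a Haar measure of $H\cap U_Q$. Hence
\[
\vol(K\cap\bar Q)\vol(K\cap U_Q)\le\vol(K)=\vol(J\cap H\cap\bar Q)\vol(J\cap H\cap U_Q).
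\]
Conjugation by $\bar v$ preserves the measure of $H\cap\bar Q$, because $\bar v$ lies in a compact subgroup of it. So the first factors on the two sides are equal. Thus $\vol(K\cap U_Q)\le\vol(J\cap H\cap U_Q)$, and equality forces $K=(K\cap\bar Q)(K\cap U_Q)$. It follows that
\begin{equation}\label{eq:chain}
\begin{aligned}
{}[K':K\cap K']&\ \ge\ [K'\cap U_Q:K\cap K'\cap U_Q]\ \ge\ \frac{\vol(K'\cap U_Q)}{\vol(K\cap U_Q)}\\
&\ \ge\ \frac{\vol(J'\cap H\cap U_Q)}{\vol(J\cap H\cap U_Q)}\ =\ [J'\cap H:J'\cap J\cap H].
\end{aligned}
\end{equation}
The last equality holds because $n\in C_Q$. For $H=U_P$ both ends are powers of $p$, which proves (1).

For $H=G$ we obtain $\nu(n')=\nu(un)\ge\nu(n)$. Suppose that equality holds. The first inequality in \eqref{eq:chain} then gives $K'=(K\cap K')(K'\cap U_Q)$, and the third gives $K=(K\cap\bar Q)(K\cap U_Q)$. Since $K\cap\bar Q\subset\bar U_QJ_M$, we get
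\[
n'n^{-1}\in JuJ'=\bar vKK'v\subset\bar U_QJ_MU_Q .
\]
By \eqref{eq:cell}, $n'n^{-1}\in J_M$.
\end{proof}

\subsection{Integral Bernstein maps}

\begin{lemma}\label{lem:support}
Restriction to $N$ is an isomorphism $\CM_P\to\CA$. Its inverse sends $\phi\in\CA_n$ to $\phi v_{P^n}$.
\end{lemma}
\begin{proof}
The function $\phi v_{P^n}$ is supported on $U_PnJ$ and has value $\phi(n)$ at $n$. By \eqref{eq:cell}, $U_PnJ\cap N=nJ_M$. So it suffices to show that every $\mu\in\CM_P$ is supported on $U_PNJ$.

Suppose $\mu(g)\ne0$. Choose $a\in\Lambda$ with ${}^aJ\cap\bar U_P\subset{}^g(\ker\rho)$. Let $y\in{}^aJ\cap{}^gJ$, and factor $y=um\bar u$ in ${}^aJ$ with respect to $P$. Then
\[
\mu(g)\rho(g^{-1}yg)=\mu(yg)=\rho(m)\mu(\bar ug)=\rho(a^{-1}ya)\mu(g).
\]
Hence $a^{-1}g$ intertwines $\rho$. By (i), $g\in{}^aJ\,NJ\subset({}^aJ\cap\bar U_P)U_PNJ$. Since $({}^aJ\cap\bar U_P)g\subset gJ$, we conclude that $g\in U_PNJ$.
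\end{proof}

Let $\CF_{<r}\subset\CH$ be the sum of the $T(\CA_n)$ with $\nu(n)<r$.

\begin{proposition}\label{prop:E}
For each $P\in\CP(M)$ there is a unique isomorphism of $R$-modules $E_P:\CA\to\CH$ such that
\[
v_PE_P(\phi)=d_P(n)\,\phi v_{P^n}\qquad(\phi\in\CA_n).
\]
For $\phi\in\CA_n$ and $\phi'\in\CA$, it has the following properties.
\begin{enumerate}
\item $E_P(\phi)\equiv T(\phi)$ modulo $\CF_{<\nu(n)}$, with equality if $n\in M$ is $P$-contracting.
\item $E_P(\phi)\,E_{P^n}(\phi')=E_P(\phi\star_P\phi')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi\in\CA_{n'}$ and $n\in N$, and consider
\[
(v_PT(\psi))(n)=\sum_{u\in(J\cap U_P)\backslash U_P}T(\psi)(un).
\]
The group ${}^nJ\cap U_P$ acts on the index set from the right. The summand is constant on its orbits, because $\rho$ is trivial on $J\cap U_{P^n}$. The size of the orbit of $u$ is the index in Lemma \ref{lem:volume}(1). So the sum equals $d_P(n)x$ for some $x\in\End_R(V)$. As $V$ has no $p$-torsion, $x$ is unique and is the value at $n$ of an element of $\CA_n$. We obtain a linear map $\tau_P:\CA\to\CA$ with
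\[
(v_PT(\psi))|_N=d_P\,\tau_P(\psi).
\]
By Lemma \ref{lem:volume}(2), the sum vanishes unless $\nu(n)<\nu(n')$ or $n\in n'J_M$. For $n=n'$, only the elements $u$ of $J\,{}^nJ\cap U_P=(J\cap U_P)({}^nJ\cap U_P)$ contribute; here we use \eqref{eq:JJ}. They form one orbit, and the sum is $d_P(n)\psi(n)$.

Thus $\tau_P-1$ strictly lowers the positive integer $\nu$, and $\tau_P$ is invertible. Put $E_P=T\circ\tau_P^{-1}$. By Lemma \ref{lem:support}, it satisfies the defining identity. That identity shows that $f\mapsto v_Pf$ is injective on $\CH$, which gives uniqueness. Property (1) follows from the triangularity of $\tau_P$ and from Lemma \ref{lem:contract}. For (2), take $\phi'\in\CA_{n'}$. Then
\[
v_PE_P(\phi)E_{P^n}(\phi')=d_P(n)\,\phi\,v_{P^n}E_{P^n}(\phi')=d_P(n)d_{P^n}(n')\,\phi\phi'\,v_{P^{nn'}},
\]
and this equals $v_PE_P(\phi\star_P\phi')$.
\end{proof}

In particular $E_P$ embeds the algebra $(\CH_M,\star)$ in $\CH$. For $a\in\Lambda$, the product $[a]\star[a^{-1}]$ is a power of $p$. So $(J,\rho)$ becomes a cover over $R[1/p]$.

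\section{The center over an arbitrary ring}\label{sec:center}

\subsection{Change of parabolic}
Let $P,Q\in\CP(M)$ be adjacent. They generate a parabolic subgroup $P'=LU'$ such that $M$ is a maximal Levi subgroup of $L$. Let $\CA^-$ be the sum of the $\CA_n$ with $n\in L$ and $n\notin M$; it may be zero. Every such $n$ satisfies $Q^n=P$.

\begin{lemma}\label{lem:derivation}
There is a linear map $D:\CH_M\to\CA^-$ with $E_P(\phi)=E_Q(\phi+D\phi)$ for all $\phi\in\CH_M$. It satisfies
\[
D(\phi\star\phi')=\phi\star_QD\phi'+D\phi\star_Q\phi' .
\]
\end{lemma}
\begin{proof}
Put $D\phi=E_Q^{-1}E_P(\phi)-\phi\in\CA$. The claim $D\phi\in\CA^-$ concerns supports, so to prove it we may invert $p$. By Lemma \ref{lem:support}, it is then equivalent to the congruence
\begin{equation}\label{eq:cong}
v_QE_P(\phi)\equiv(d_Q\phi)\,v_Q\pmod{\CA^-v_P}
\end{equation}
in $\CM_Q$. The submodule $\CA^-v_P$ is stable under $\CH_M$ on the left. It is also stable under $E_P(\CH_M)$ on the right, since $\psi v_PE_P(\phi)=\psi(d_P\phi)v_P$. Therefore the $\phi$ that satisfy \eqref{eq:cong} form a subalgebra of $(\CH_M,\star)$, and this subalgebra contains the inverse of each of its elements that is invertible in $(\CH_M,\star)$.

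Let $\phi\in\CA_m$ with $m$ $P$-contracting. Then $E_P(\phi)=T(\phi)$, and $v_QT(\phi)$ is supported on
\[
U_Q(J\cap P)mJ\subset P'J\subset U'L\bar U'.
\]
By \eqref{eq:cell}, its restriction to $N$ is supported on $L$. By Lemma \ref{lem:contract}, its restriction to $M$ is $d_Q\phi$. So $\phi$ satisfies \eqref{eq:cong}. These elements, together with the inverses of the $[a]$ for $P$-contracting $a\in\Lambda$, generate $(\CH_M,\star)$. This proves the first claim.

Over $R$ again, Proposition \ref{prop:E}(2) gives
\begin{align*}
E_P(\phi\star\phi')&=E_Q(\phi)\,E_Q(\phi'+D\phi')+E_Q(D\phi)\,E_P(\phi')\\
&=E_Q\bigl(\phi\star\phi'+\phi\star_QD\phi'+D\phi\star_Q\phi'\bigr).
\end{align*}
For the last term we used that $Q^n=P$ on the support of $D\phi$.
\end{proof}

\subsection{The integral Satake isomorphism}
Let $S$ be a commutative $R$-algebra. The isomorphisms $E_P$, and the identities in Proposition \ref{prop:E} and Lemma \ref{lem:derivation}, extend to $S$ by linearity. The constant term may fail to be injective on $\CH_S$, and we do not use it below.

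\begin{theorem}\label{thm:main}
Let $(J,\rho)$ be a nested pair over $R$ without $p$-torsion, and let $S$ be any commutative $R$-algebra. The restriction $E$ of $E_P$ to $\CZ(\CA_S)$ does not depend on $P$, and it is an isomorphism of $S$-algebras
\[
E:(\CZ(\CA_S),\star)\xrightarrow{\ \sim\ }\CZ(\CH_S).
\]
\end{theorem}
\begin{proof}
Let $\zeta\in\CZ(\CA_S)$. It lies in $\CH_{M,S}$ by Lemma \ref{lem:ZA}. By \eqref{eq:central} and Lemma \ref{lem:aligned}(1),
\begin{equation}\label{eq:starcentral}
\zeta\star_P\psi=\psi\star_P\zeta\qquad\text{for all $P\in\CP(M)$ and $\psi\in\CA_S$.}
\end{equation}

We first show that $E_P(\zeta)=E_Q(\zeta)$. We may assume that $P$ and $Q$ are adjacent. Apply $D$ to $[a]\star\zeta=\zeta\star[a]$ for $a\in\Lambda$. By \eqref{eq:starcentral} the terms containing $D[a]$ cancel, and we get
\[
[a]\star_QD\zeta=D\zeta\star_Q[a].
\]
Suppose that $D\zeta$ has a nonzero component in degree $n$. Then $n\notin M$. Let $X$ be the union of the finitely many cosets of $J_M$ in which $D\zeta$ has a nonzero component, and choose $a$ as in Lemma \ref{lem:aligned}(4). In degree $an$ the left side is $[a](D\zeta)_n\ne0$, while the right side is zero. Hence $D\zeta=0$.

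The element $E(\zeta)$ is central, because for $\psi\in\CA_{n,S}$ we have
\[
E_P(\zeta)E_P(\psi)=E_P(\zeta\star_P\psi)=E_P(\psi\star_P\zeta)=E_P(\psi)E_{P^n}(\zeta).
\]
The map $E_P$ is injective and multiplicative on $(\CH_{M,S},\star)$. So it remains to prove that every central element is of the form $E(\zeta)$.

If $g\in JnJn'J$, then $\nu(g)\le\nu(n)\nu(n')$. Hence Proposition \ref{prop:E} gives
\begin{equation}\label{eq:leading}
T(\phi)T(\phi')\equiv T(\phi\star_P\phi')\pmod{\CF_{<\nu(n)\nu(n')}}\qquad(\phi\in\CA_n,\ \phi'\in\CA_{n'}).
\end{equation}
Let $z\in\CZ(\CH_S)$ be nonzero. Write $z\equiv T(\zeta)$ modulo $\CF_{<r,S}$, where $\zeta\in\CA_S$ is nonzero and has components only in degrees with $\nu=r$. By \eqref{eq:leading}:
\begin{itemize}
\item[$(*)$] for $\psi\in\CA_{n,S}$, the elements $\zeta\star_P\psi$ and $\psi\star_P\zeta$ agree in every degree $n''$ with $\nu(n'')=r\,\nu(n)$.
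\end{itemize}

Suppose $\zeta_n\ne0$ for some $n\notin M$. Choose $a$ as in Lemma \ref{lem:aligned}(4), with $X$ the union of the degrees of $\zeta$. Then $\nu(an)=r\,\nu(a)$. Applying $(*)$ to $[a]$ in degree $an$ gives $[a]\zeta_n=0$, a contradiction. So $\zeta\in\CH_{M,S}$.

Next let $m\in N\cap M$ with $\nu(m)=r$, and let $\psi\in\CA_{n,S}$. Choose $a\in\Lambda$ such that $m$ and $an$ are aligned. Then $\nu(man)=r\,\nu(an)$ and $c_P(an,n^{-1}mn)=c_P(m,an)=1$. Applying $(*)$ to $[a]\psi$ in degree $man$, and cancelling $[a]$, we get
\[
\zeta_m\psi=\psi\,\zeta_{n^{-1}mn}.
\]
If $\nu(m)\ne r$, both sides of this equation vanish by Lemma \ref{lem:aligned}(1). By \eqref{eq:central}, $\zeta\in\CZ(\CA_S)$. Now $z-E(\zeta)$ is central and lies in $\CF_{<r,S}$. Induction on $r$ finishes the proof.
\end{proof}

\begin{remark}
If $p=0$ in $S$, then for $\phi\in\CA_{m,S}$ and $\phi'\in\CA_{m',S}$ with $m,m'\in M$, the product $\phi\star\phi'$ is $\phi\phi'$ when $c(m,m')=1$ and is zero otherwise. The theorem concerns the specialization $\CH_S$ of the integral Hecke algebra. When $S$ is not flat over $R$, this algebra can differ from $\CH(G,\rho\otimes_RS)$.
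\end{remark}

\subsection{Finiteness over the center}

\begin{corollary}\label{cor:finite}
If $R$ and $S$ are noetherian, then $\CZ(\CH_S)$ is a finitely generated $S$-algebra and $\CH_S$ is a finite module over it. In particular $\CH_S$ is noetherian.
\end{corollary}
\begin{proof}
Let $B$ be the commutative algebra with $R$-basis $\Lambda$ and product $a\star a'=c(a,a')aa'$. It maps to $\CH$ by $a\mapsto E_P([a])$. The normalizer of $J_M$ in $M$ is compact modulo the center, so $N$ is a finite union of cosets $\Lambda nJ_M$. Each $\CA_n$ is a finite $R$-module.

By Gordan's lemma, the monoid $\Lambda\cap C_Q$ is finitely generated, and $\{a\in\Lambda:an\in C_Q\}$ is a finite union of translates of this monoid. The sets $C_Q$ cover $N$. By Lemma \ref{lem:aligned}(2) and Proposition \ref{prop:E}(2), it follows that $B$ is a finitely generated $R$-algebra and that $\CH$ is a finite left $B$-module.

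The group $W$ acts on $B$ by algebra automorphisms. By Noether's theorem, $B^W$ is finitely generated and $B$ is finite over it. By \eqref{eq:conj} and Theorem \ref{thm:main}, $B^W$ maps into the center of $\CH$. So $\CH_S$ is a finite algebra over the finitely generated commutative $S$-algebra $B^W\otimes_RS$, and all the claims follow.
\end{proof}

\begin{remark}\label{rem:upper}
Let $(J,\rho)$ be any decomposed pair without $p$-torsion that satisfies the hypotheses of Theorem \ref{thm:invertible} over $R[1/p]$. Then $\CZ(\CH)\subset E(\CZ(\CA))$ inside $\CH[1/p]$. Indeed, if $\zeta\in\CZ(\CA[1/p])$ and $E(\zeta)\in\CH$, then $d_P\zeta\in\CH_M$ for all $P$ by \eqref{eq:ct}. Each $m\in M$ has $d_P(m)=1$ for some $P$, so $\zeta\in\CH_M$. Theorem \ref{thm:main} shows that nested pairs attain this bound. We do not know whether all covers do.
\end{remark}

\section{Some families of nested types}\label{sec:families}

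\subsection{Two examples}
Let $M$ be a minimal Levi subgroup. Let $J$ be the Iwahori subgroup, or the pro-$p$ Iwahori subgroup, of an alcove in the corresponding apartment, and let $\rho$ be the trivial representation on $\BZ$. This pair is nested with $N=N_G(M)$. Theorem \ref{thm:main} then recovers the description of the center in \cite{Vig2}.

The Kim--Yu types $(K_x,\rho_x)$ studied in \cite[\S4.3]{AFMO2} are also nested. Condition (i) is the support axiom verified there, for a group whose elements satisfy ${}^nK_x=K_{nx}$. The group $K_x\cap U_Q$ is a product of intersections of $U_Q$ with Moy--Prasad subgroups at $x$ of twisted Levi subgroups. It therefore grows, and $K_x\cap\bar U_Q$ shrinks, when $x$ moves in the closed chamber attached to $Q$. This gives (ii).

\subsection{The types of Nie and of Yu--Yu}\label{ss:recall}
Until Corollary \ref{cor:all}, representations are complex. Fix an inertial class $\fks=[M,\sigma]_G$. By \cite[Theorem 1.1]{Nie1}, $\sigma$ is compactly induced from a \emph{cuspidal pair} $(\bar x,\widetilde\sigma)$, unique up to conjugacy. Here $\bar x$ is a point of the reduced building of $M$, and $\widetilde\sigma$ is an irreducible representation of its stabilizer. This is also the inducing pair used in \cite{YY}: the condition called opposition there is the balance condition of \cite{Nie1}, and by the same theorem every balanced pair that occurs in $\sigma$ is cuspidal.

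Let $\Pi$ be the fiber over $\bar x$ in the enlarged building of $M$, embedded in that of $G$. It is an affine space under $X_*(\mathbf A)\otimes\BR$. Let $H_M$ be its pointwise fixer in $M$, and let $\eta$ be an irreducible constituent of $\widetilde\sigma|_{H_M}$. For $x\in\Pi$ and $t>0$, the Moy--Prasad group $G_{x,t}$ is decomposed, and $M_t=G_{x,t}\cap M$ does not depend on $x$. The group $H_x=H_MG_{x,0+}$ is decomposed and normalizes each $G_{x,t}$, and $H_x\cap U_P=G_{x,0+}\cap U_P$.

A \emph{path} in $\eta$ is a family $\mu=(\mu_t)_{t>0}$ of classes of irreducible representations of the groups $M_t$, such that the intersection $\eta[\mu]$ of the corresponding isotypic subspaces of $\eta$ is nonzero. The representation $\eta$ is the direct sum of the spaces $\eta[\mu]$. Since it is irreducible, $H_M$ permutes the paths transitively. Fix a path $\mu$. Let $J_M$ be its stabilizer in $H_M$, and let $\rho_M$ be the representation of $J_M$ on $\eta[\mu]$. We use the following three results.

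\begin{enumerate}
\item[(a)] (\cite[Lemma 2.1.2]{YY}; see also \cite[\S3.1]{Nie2}.) Let $H$ be $H_x$ or $G_{x,t}$. Each irreducible representation $\theta$ of $H\cap M$ has a \emph{lift}, unique up to isomorphism: an irreducible representation of $H$ whose $(H\cap U_P)$-fixed vectors afford $\theta$ for every $P\in\CP(M)$. Write $\eta_x$ for the lift of $\eta$ to $H_x$, and $\gamma_{x,t}$ for the lift of $\mu_t$ to $G_{x,t}$.

\item[(b)] (\cite[Theorem B and the construction following it]{YY}.) Let $J_x$ be the stabilizer in $H_x$ of all the classes $\gamma_{x,t}$. Let $\rho_x$ be its representation on the intersection of the $\gamma_{x,t}$-isotypic subspaces of $\eta_x$. For $x$ outside a locally finite union of hyperplanes, $(J_x,\rho_x)$ is an $\fks$-type, a decomposed pair, and a cover of $(J_M,\rho_M)$. By Clifford theory, $\eta_x\simeq\ind_{J_x}^{H_x}\rho_x$.

\item[(c)] (\cite[\S5.3 and Proposition 5.2]{Nie2}.) There is a subgroup $\CN\subset N_G(M)$ that contains $\mathbf A(F)$, stabilizes $\Pi$, fixes the class of $\eta$, and has the following property. For $x$ outside a locally finite union of hyperplanes, $\CH(G,\eta_x)$ is supported on $H_x\CN H_x$, and each double coset in this set supports a space of dimension one.
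\end{enumerate}

We call $x$ \emph{generic} if it avoids the hyperplanes in (b) and (c). The group $J_x$ is defined for every $x\in\Pi$.

\subsection{A nested type for every block}
Let $x,y\in\Pi$. The vector $y-x$ lies in a closed chamber of $X_*(\mathbf A)\otimes\BR$. So there is $P\in\CP(M)$ such that
\begin{equation}\label{eq:MP}
G_{x,t}\cap U_P\subset G_{y,t},\qquad G_{y,t}\cap\bar U_P\subset G_{x,t}\qquad\text{for all }t>0.
\end{equation}
We show that the groups $J_x$ inherit this monotonicity.

\begin{lemma}\label{lem:monotone}
If \eqref{eq:MP} holds, then $J_x\cap U_P\subset J_y$ and $J_y\cap\bar U_P\subset J_x$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inclusion. For $z\in\{x,y\}$ put $U_z=H_z\cap U_P$, so that $U_x\subset U_y$. Fix $t>0$, and let $u\in U_x$ fix the class of $\gamma_{x,t}$. We must show that $u$ fixes the class of $\gamma_{y,t}$.

The set $X_z=G_{z,t}U_P=(G_{z,t}\cap\bar U_P)M_tU_P$ is stable under left multiplication by the group $U_zG_{z,t}$. Let $I_z$ be the space of locally constant functions $f$ from $X_z$ to the space of $\mu_t$ such that
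\[
f(gmu')=\mu_t(m)^{-1}f(g)\qquad(m\in M_t,\ u'\in U_P).
\]
The group $U_zG_{z,t}$ acts on $I_z$ by left translation. As a representation of $G_{z,t}$, the space $I_z$ is induced from the inflation of $\mu_t$ to $G_{z,t}\cap P$. By (a) and Frobenius reciprocity, it contains exactly one copy $Y_z$ of $\gamma_{z,t}$.

Let $Y_z^0$ be the space of $(G_{z,t}\cap\bar U_P)$-fixed vectors in $I_z$. Evaluation at $1$ identifies it with $\mu_t$. By (a) applied to $\bar P$, it is contained in $Y_z$. By the decomposition of $G_{z,t}$, the space $Y_z$ is spanned by $(G_{z,t}\cap U_P)Y_z^0$.

By \eqref{eq:MP} we have $X_y\subset X_x$. The restriction map $I_x\to I_y$ commutes with $U_x$ and maps $Y_x^0$ onto $Y_y^0$. Since $G_{x,t}\cap U_P\subset G_{y,t}$, it maps $Y_x$ into $Y_y$. By multiplicity one, $uY_x=Y_x$. Hence $uY_x^0\subset Y_x$, and on restricting we get $uY_y^0\subset Y_y$. So the irreducible $G_{y,t}$-modules $uY_y$ and $Y_y$ have nonzero intersection and are equal. Thus $u$ fixes the class of $\gamma_{y,t}$.
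\end{proof}

\begin{theorem}\label{thm:exist}
For generic $x\in\Pi$, the $\fks$-type $(J_x,\rho_x)$ is nested. In particular, every Bernstein block of $G$ has a nested type.
\end{theorem}
\begin{proof}
The group $H_M\CN$ stabilizes $\Pi$, normalizes $H_M$ and each $M_t$, and fixes the class of $\eta$. So it permutes the paths in $\eta$. Let $N$ be the stabilizer of $\mu$ in this group. Since $H_M$ is transitive on paths, $H_M\CN=H_MN$. The group $N$ contains $\Lambda$, has $N\cap H_M=J_M$ as a normal subgroup, and fixes the class of $\rho_M$. By \S\ref{ss:hecke}, every element of $N$ intertwines $\rho_x$.

Since $\eta_x\simeq\ind_{J_x}^{H_x}\rho_x$, Mackey's formula shows that the subspaces of $\CH(G,\eta_x)$ and of $\CH(G,\rho_x)$ supported on a set $H_xgH_x$ have the same dimension. By (c), this dimension is zero unless $H_xgH_x=H_xnH_x$ for some $n\in N$, and then it is one. In that case $J_xnJ_x$ already supports a nonzero function. So the intertwining set of $\rho_x$ is $J_xNJ_x$, which is condition (i).

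Let $n\in N$. By uniqueness of lifts, ${}^n\gamma_{x,t}\simeq\gamma_{nx,t}$ for all $t$. Hence ${}^nJ_x=J_{nx}$. Lemma \ref{lem:monotone} with $y=nx$ gives condition (ii).
\end{proof}

\begin{corollary}\label{cor:all}
Let $\fks$ be any inertial class of $G$, and let $(J_x,\rho_x)$ be as in Theorem \ref{thm:exist}. Realize $\rho_x$ over a number field with ring of integers $R$, and let $\rho$ be the representation of $J_x$ on any stable $R$-lattice. Then $\CH=\CH(G,\rho)$ satisfies $\CH_\BC=\CH(G,\rho_x)$, and the following hold for every commutative $R$-algebra $S$.
\begin{enumerate}
\item The map $E$ is an isomorphism $(\CZ(\CA_S),\star)\to\CZ(\CH_S)$.
\item If $S$ is noetherian, then $\CH_S$ is finite over its center, which is a finitely generated $S$-algebra.
\item If $p\in S^\times$, then also $\CZ(\CH(G,\rho\otimes_RS))\simeq\bigl(\CZ(\CH(N_G(M),\rho|_{J_M}\otimes_RS)),\star\bigr)$.
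\end{enumerate}
\end{corollary}
\begin{proof}
Intertwining spaces commute with the flat extension $R\to\BC$, and they are torsion free. So $\CH_\BC=\CH(G,\rho_x)$, and $(J_x,\rho)$ is a nested pair over $R$. Now (1) and (2) follow from Theorem \ref{thm:main} and Corollary \ref{cor:finite}.

For (3), recall from the end of Section \ref{sec:nested} that the pair is a cover over $R[1/p]$. Over this ring Jacquet functors are exact. So $\Sigma[1/p]$ is cuspidal, being a subrepresentation of the cuspidal representation $\Sigma_\BC$. Both properties are preserved by extension of scalars to $S$, and Theorem \ref{thm:invertible} applies.
\end{proof}

\end{document}
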